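\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cdet}{\mathcal{C}_{\mathrm{det}}}
\newcommand{\Borel}{\mathsf{Borel}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\zip}{\mathrm{zip}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{A Short Proof of the Universal Property of $\BorelStoch$}
\author{Claude}
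\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rischel's theorem that $\BorelStoch$ is the initial countably extensive, Boolean, coinflip Markov category with countable Kolmogorov products. In any such category the uniform state on the unit interval is invariant under rotations, and midpoints of morphisms can be cancelled. With these two facts, the passage from measurable maps to kernels comes down to one application of Dynkin's $\pi$--$\lambda$ theorem. The argument also shows that these categories are iterable, which was left open.
\end{abstract}

\tableofcontents

\section{Introduction}

In a Markov category \cite{fritz}, one reasons about probability through equations between kernels, without reference to measures. The standard model is the category $\BorelStoch$ of standard Borel spaces and Markov kernels, and it is natural to ask which axioms generate exactly this model.

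For stochastic matrices there is a presentation due to Fritz \cite{fritz-matrices}. Lorenzin and Zanasi \cite{lz} reach the locally constant kernels by adjoining infinite tensor products. For the category $\Borel$ of standard Borel spaces and measurable maps, the question was answered by Chen \cite{chen}. Starting from Chen's theorem, Rischel showed that the only randomness one has to add is a fair coin.

\begin{theorem}[{Rischel \cite[Theorem 1.1]{rischel}}]\label{main}
Consider the countably extensive, Boolean, coinflip Markov categories with countable Kolmogorov products, together with the Markov functors preserving countable coproducts, countable Kolmogorov products and pullbacks along deterministic monomorphisms. In this $2$-category, $\BorelStoch$ is bi-initial.
\end{theorem}

Our purpose is to simplify the proof. As Rischel observes, there is only one candidate for the functor out of $\BorelStoch$. Every kernel is a measurable function of its input and a random seed. Chen's theorem says where the function goes, and the coin says where the seed goes. The difficulty is to show that two functions describing the same kernel give the same morphism.

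The proof in \cite[Lemmas 6.2--6.6]{rischel}, the only earlier one we know of, begins with the abstract zero--one law of \cite{fr}. It then constructs the functor on countably supported kernels, by flattening and normalizing infinite arrays of binary trees and following each step with a limit of rearrangements of the random bits. General kernels are handled by conditional distributions and Zorn's lemma.

We use none of these steps, and treat all kernels at once. The new ingredients are Lemma~\ref{uniform} (rotation invariance) and Lemma~\ref{cancel} (cancellation). Each comes from comparing two morphisms into a Kolmogorov product on finitely many bits. The first shows that the abstract probability of an interval depends only on its length. The second lets us pass from intervals to all Borel sets, as in the textbook proof that Lebesgue measure is unique. This gives the following extension theorem, which assumes nothing about pullbacks or infinite coproducts.

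\begin{theorem}\label{extension}
Let $\cC$ be a distributive Markov category with a morphism $c:I\to I+I$ that is fixed by exchanging the summands. Let $J:\Borel\to\cC$ be a Markov functor preserving finite coproducts and the Kolmogorov product $2^\omega$. Then exactly one Markov functor $\BorelStoch\to\cC$ restricts to $J$.
\end{theorem}

Theorem~\ref{main} follows by taking $J$ from Chen's theorem, just as in \cite{rischel}. No result of \cite{rischel} is assumed.

\section{Preliminaries}

We follow \cite{fritz,fr} for Markov categories and Kolmogorov products, and \cite{rischel} for the other terms in Theorem~\ref{main}. Associators and unitors are suppressed.

\begin{definition}[Markov category]
A \emph{Markov category} is a symmetric monoidal category $\cC$ with terminal unit $I$, whose objects carry commutative comonoid structures $(\mathrm{copy},\del)$ compatible with $\otimes$. A \emph{state} is a morphism out of $I$. A morphism is \emph{deterministic} if it commutes with copying. A \emph{Markov functor} is a strong symmetric monoidal functor that preserves copying.
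\end{definition}

The deterministic morphisms form a Cartesian subcategory $\Cdet$, closed under inverses. Markov functors preserve this subcategory, and their structure isomorphisms are the comparison maps for its products. As $2$-cells we take monoidal natural transformations.

\begin{definition}[Kolmogorov product]
A \emph{Kolmogorov product} of objects $X_j$ is a limit of their finite tensor products along the projections, which has deterministic legs and is preserved by every functor $-\otimes Y$.
\end{definition}

A Kolmogorov product is in particular a product in $\Cdet$ \cite[Section 4]{fr}.

\begin{definition}
A Markov category $\cC$ is
\begin{enumerate}
\item \emph{distributive} if it has finite coproducts with deterministic injections, and every $-\otimes Y$ preserves them;
\item \emph{countably extensive} if $\Cdet$ has disjoint, pullback-stable countable coproducts, and $\Cdet\hookrightarrow\cC$ preserves these coproducts and the pullbacks along their injections;
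\item \emph{Boolean} if, in addition, each monomorphism of $\Cdet$ is a coproduct injection;
\item \emph{coinflip} if its homsets carry midpoint operations preserved by composition on either side.
\end{enumerate}
Here a \emph{midpoint operation} \cite{es} is an idempotent, commutative binary operation $m$ satisfying the medial law $m(m(p,q),m(r,s))=m(m(p,r),m(q,s))$.
\end{definition}

Pulling coproducts back along product projections shows that (2) implies (1).

\begin{theorem}[{Chen \cite[Theorem 1.1]{chen}}]\label{chen}
The category $\Borel$ is countably complete, countably extensive and Boolean. For any category $\mathcal D$ with these properties there is a functor $\Borel\to\mathcal D$ preserving countable limits and countable coproducts, and any two such functors are naturally isomorphic.
\end{theorem}

The category $\BorelStoch$ satisfies the hypotheses of Theorem~\ref{main}. Its deterministic subcategory is $\Borel$. A kernel out of a disjoint union is a family of kernels. For a Borel map $f$ and a kernel $k$, the composite $fk$ is concentrated on $V$ exactly when $k$ is concentrated on $f^{-1}V$, which gives the pullback condition. Midpoints are averages, and countable Kolmogorov products exist by \cite[Example 3.6]{fr}.

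Write $\Omega=2^\omega$ and $U=[0,1)$, and let $\lambda$ be Lebesgue measure on $U$. We use three standard facts.
\begin{enumerate}
\item Every nonempty standard Borel space is isomorphic to a Borel subset of $\Omega$, and hence is a retract of $\Omega$ in $\Borel$ \cite[Section 15]{kechris}.
\item \emph{Randomization:} every $k:A\to B$ in $\BorelStoch$ equals $f(\id_A\otimes\lambda)$ for some Borel map $f:A\times U\to B$ \cite[Lemma 3.22]{kallenberg}. We say that $f$ \emph{represents} $k$.
\item \emph{The $\pi$--$\lambda$ theorem:} suppose a family of sets contains the whole space and is closed under complements and countable disjoint unions. If it includes a family $\mathcal P$ closed under binary intersections, then it includes the $\sigma$-algebra generated by $\mathcal P$ \cite[Theorem 1.1]{kallenberg}.
\end{enumerate}

\section{Coinflips and the uniform state}

Until Theorem~\ref{extension} is proved, fix $\cC$, $c$ and $J$ as in its statement. We omit $J$ and its structure isomorphisms from the notation. Thus Borel maps are morphisms of $\cC$, and pointwise identities between them hold in $\cC$. We write $\delta_x:I\to A$ for a point $x\in A$, and $\chi_V,\chi_x:A\to2$ for the indicators of a Borel set $V$ and of $\{x\}$. The condition on $c:I\to2$ reads $\neg c=c$.

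Let $\pi_n:\Omega\to2^n$ return the first $n$ bits. The hypotheses on $J$ give two ways to prove equations in $\cC$.
\begin{itemize}
\item[(C)] Two morphisms out of a standard Borel space are equal if they agree on a Borel subset and on its complement.
\item[(K)] Two morphisms into $\Omega\otimes Y$ are equal if they agree after every $\pi_n\otimes\id_Y$.
\end{itemize}

For morphisms $p,q:X\to Y$ of $\cC$, distributivity gives a copairing $[p,q]:2\otimes X\to Y$. Put
\[
p\oplus q=[p,q]\,(c\otimes\id_X),
\]
so that $c=\delta_0\oplus\delta_1$. The next lemma collects observations from \cite[Section 4]{rischel}.

\begin{lemma}\label{midpoint}
The operation $\oplus$ is a midpoint operation, preserved by composing or tensoring with any morphism on either side. Moreover, $c$ is the only state of $2$ fixed by $\neg$.
\end{lemma}

\begin{proof}
Idempotence follows from $\del\,c=\id_I$, commutativity from $\neg c=c$, and the medial law from the invariance of $c\otimes c$ under exchanging its factors. Preservation follows from symmetry of $\otimes$ and the identities
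\[
g[p,q]=[gp,gq],\qquad [p,q](\id_2\otimes g)=[pg,qg],\qquad [p,q]\otimes g=[p\otimes g,q\otimes g].
\]
By (C) we have $\id_2\oplus\neg=c\,\del$. So if $\neg c'=c'$, then $c'=c'\oplus\neg c'=c\,\del\,c'=c$.
\end{proof}

Let $w:I\to\Omega$ be the state with $\pi_nw=c^{\otimes n}$ for all $n$. Let $\cons:2\times\Omega\to\Omega$ prepend a bit, written $(b,y)\mapsto b.y$, and let $\zip:\Omega\times\Omega\to\Omega$ be the isomorphism that interleaves two streams. Permuting factors fixes $c^{\otimes n}$, so (K) gives
\begin{equation}\label{streams}
\cons\,(c\otimes w)=w,\qquad \zip\,(w\otimes w)=w.
\end{equation}

We pass between streams and numbers by the Borel maps $v:\Omega\to[0,1]$, $\bar v:\Omega\to U$ and $d:\R\to\Omega$, where
\[
v(x)=\sum_{k\ge1}2^{-k}x_k,\qquad \bar v(x)=v(x)\bmod1,\qquad d(t)_k=\lfloor2^kt\rfloor\bmod2.
\]
The digit map $d$ has period $1$, satisfies $\bar v(d(t))=t\bmod1$, and never takes the value $\mathbf1=111\cdots$. We also write $d$ for its restriction to $U$.

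\begin{definition}[Uniform state]
The \emph{uniform state} of $\cC$ is $u=\bar vw:I\to U$.
\end{definition}

When $J$ is the inclusion of $\Borel$ in $\BorelStoch$, this state is $\lambda$.

\begin{lemma}[Rotation invariance]\label{uniform}
Define $\rot:\R\times U\to U$ by $\rot(s,t)=(s+t)\bmod1$. Then
\[
\rot\,(\id_\R\otimes u)=u\,\del_\R\qquad\text{and}\qquad du=w.
\]
\end{lemma}

\begin{proof}
Let $R(s,x)=d(s+v(x))$, and put $\rho=R(\id_\R\otimes w):\R\to\Omega$. It suffices to show that $\rho=w\,\del_\R$. Indeed, $\rot(s,\bar v(x))=\bar v(R(s,x))$ and $d(\bar v(x))=R(0,x)$, so the two left-hand sides are $\bar v\rho$ and $\rho\,\delta_0$.

Since $2(s+v(b.y))=b+2s+v(y)$, we have
\[
R(s,b.y)=
\begin{cases}
b.R(2s,y)&\text{if $\lfloor2s+v(y)\rfloor$ is even,}\\
(\neg b).R(2s,y)&\text{otherwise.}
\end{cases}
\]
The case distinction depends only on $(s,y)$. Feed $c$ into the argument $b$, obtaining a morphism out of $\R\times\Omega$. By (C) and $\neg c=c$, this morphism is unchanged if we erase the negation in the second case. Now feed $w$ into $y$ and use \eqref{streams}. The result is
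\[
\rho=\cons\,(c\otimes\rho D),\qquad\text{where }D(s)=2s.
\]
Hence $\pi_{n+1}\rho=c\otimes(\pi_n\rho D)$. By induction $\pi_n\rho=c^{\otimes n}\del_\R$ for all $n$, and (K) finishes the proof.
\end{proof}

Erasing the negation is the one-time pad argument, which also appears in \cite[Proposition 4.7]{rischel}. The equation $du=w$ has two immediate consequences:
\begin{equation}\label{consequences}
\chi_{\mathbf1}w=\delta_0,\qquad\qquad \sigma u=u\otimes u,
\end{equation}
where $\sigma=(\bar v\times\bar v)\,\zip^{-1}d:U\to U\times U$. The first holds because $\chi_{\mathbf1}d$ is constantly $0$, and the second by \eqref{streams}.

\section{Cancellation and separation}

Midpoint operations need not be cancellative, as semilattices show. Ours is, for the following reason. Given $p\oplus r=q\oplus r$, label $p$ with the stream $\mathbf1$ and $r$ with a random stream. Finite parts of the labels have some chance of agreeing, which lets us exchange $p$ for $q$. The full labels differ, which then lets us remove $r$.

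\begin{lemma}[Cancellation]\label{cancel}
If $p,q,r:X\to Y$ in $\cC$ satisfy $p\oplus r=q\oplus r$, then $p=q$.
\end{lemma}

\begin{proof}
We start with a familiar calculation for abstract convex sets, which halves the weight of $r$. For any $s:X\to Y$, the midpoint laws give
\[
p\oplus(r\oplus s)=(p\oplus r)\oplus(p\oplus s)=(q\oplus r)\oplus(p\oplus s)=(q\oplus p)\oplus(r\oplus s).
\]
The last term is symmetric in $p$ and $q$, so $p\oplus(r\oplus s)=q\oplus(r\oplus s)$. Apply this to the triple $\delta_1\otimes p$, $\delta_1\otimes q$, $\delta_1\otimes r$, with $s=\delta_0\otimes r$:
\[
(\delta_1\otimes p)\oplus(c\otimes r)=(\delta_1\otimes q)\oplus(c\otimes r).
\]
This equation has the same form as the hypothesis. Iterating, we get it with $\delta_1^{\otimes n}$ and $c^{\otimes n}$ in place of $\delta_1$ and $c$, for every $n$. By (K),
\[
(\delta_{\mathbf1}\otimes p)\oplus(w\otimes r)=(\delta_{\mathbf1}\otimes q)\oplus(w\otimes r).
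\]
Composing with $\chi_{\mathbf1}\otimes\id_Y$ and using \eqref{consequences} gives
\begin{equation}\label{labelled}
(\delta_1\otimes p)\oplus(\delta_0\otimes r)=(\delta_1\otimes q)\oplus(\delta_0\otimes r).
\end{equation}

Now take any $z:X\to Y$, and consider the operation sending $e:X\to2\otimes Y$ to
\[
[\del_Y\otimes z,\ \id_Y\otimes\del_X]\,(e\otimes\id_X)\,\mathrm{copy}_X:X\to Y.
\]
It preserves $\oplus$, and sends $\delta_1\otimes p$, $\delta_1\otimes q$, $\delta_0\otimes r$ to $p$, $q$, $z$ respectively. So \eqref{labelled} yields $p\oplus z=q\oplus z$. Taking $z=p$ and then $z=q$, we find $p=q\oplus p=p\oplus q=q$.
\end{proof}

It follows that a distribution on $\N=\{0,1,\dots\}$ is determined by its masses at the nonzero points. This is a countable form of the joint monicity condition which is an axiom in effectus theory \cite{effectus}.

\begin{lemma}[Separation]\label{separate}
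If $p,q:X\to\N$ in $\cC$ satisfy $\chi_np=\chi_nq$ for all $n\ge1$, then $p=q$.
\end{lemma}

\begin{proof}
Let $e_n:\N\to\N$ fix $n$ and send everything else to $0$. Let $t_n:\N\to\N$ fix $0,\dots,n$ and send everything else to $0$. For $n\geq1$, checking on $\{n\}$ and on its complement gives
\[
t_n\oplus t_0=t_{n-1}\oplus e_n.
\]
We have $t_0p=t_0q$ because $t_0$ is constant, and $e_np=e_nq$ because $e_n$ factors through $\chi_n$. By induction and Lemma~\ref{cancel}, $t_np=t_nq$ for all $n$.

The map $\iota=(\chi_1,\chi_2,\dots):\N\to\Omega$ satisfies $\pi_n\iota=\pi_n\iota t_n$, so $\iota p=\iota q$ by (K). Since $\iota$ has a Borel retraction, $p=q$.
\end{proof}

\section{The universal property of \texorpdfstring{$\BorelStoch$}{BorelStoch}}

For a Borel map $f:A\times U\to B$, put
\[
\sem f=f\,(\id_A\otimes u):A\to B\quad\text{in }\cC.
\]
Note that $\sem{hf}=h\sem f$ for Borel $h$. We show that $\sem f$ depends only on the kernel represented by $f$, first for indicators and then in general.

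For a Borel set $E\subseteq A\times U$, let $\lambda_E:A\to[0,1]$ be the Borel map $a\mapsto\lambda\{t:(a,t)\in E\}$. Let $L=\{(r,t)\in[0,1]\times U:t<r\}$ and $\beta=\sem{\chi_L}:[0,1]\to2$. Thus $\beta$ tosses a coin whose bias is its input.

\begin{proposition}\label{events}
Every Borel set $E\subseteq A\times U$ satisfies $\sem{\chi_E}=\beta\lambda_E$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the family of Borel sets satisfying the equation. By a \emph{band} we mean a set
\[
E=\{(a,t):s(a)\le t<s'(a)\},
\]
where $s\le s'$ are Borel maps $A\to[0,1]$. For a band, $\lambda_E=s'-s$ and
\[
\chi_E(a,t)=\chi_L\bigl(\lambda_E(a),\rot(-s(a),t)\bigr),
\]
so $E\in\mathcal D$ by Lemma~\ref{uniform}. Bands are closed under binary intersections. They include all $V\times[0,r)$ with $V$ Borel and $0\le r\le1$, so they include the empty set and the whole space, and they generate the Borel $\sigma$-algebra.

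Let $E_1,E_2,\ldots\in\mathcal D$ be disjoint, and let $E_0$ be the complement of their union. Stack bands of the same sizes: for $n\ge1$, let $E_n'$ be the band between $\sum_{1\le k<n}\lambda_{E_k}$ and $\sum_{1\le k\le n}\lambda_{E_k}$. Their union is a band, and so is its complement $E_0'$. Let $f,f':A\times U\to\N$ take the value $n$ on $E_n$ and $E'_n$ respectively. For $n\ge1$,
\[
\chi_n\sem f=\beta\lambda_{E_n}=\beta\lambda_{E_n'}=\chi_n\sem{f'},
\]
so $\sem f=\sem{f'}$ by Lemma~\ref{separate}. Composing with $\chi_0$ gives
\[
\sem{\chi_{E_0}}=\sem{\chi_{E'_0}}=\beta\lambda_{E_0'}=\beta\lambda_{E_0},
\]
so $E_0\in\mathcal D$. Composing with $\neg\chi_0$ shows in the same way that $\bigcup_{n\ge1}E_n\in\mathcal D$. Thus $\mathcal D$ is closed under countable disjoint unions and, taking $E_n=\emptyset$ for $n\ge2$, under complements. The $\pi$--$\lambda$ theorem now applies.
\end{proof}

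\begin{corollary}\label{welldefined}
If $f,g:A\times U\to B$ represent the same kernel, then $\sem f=\sem g$.
\end{corollary}

\begin{proof}
For $B\subseteq\N$ nonempty, $B$ is a retract of $\N$, and the claim follows from Lemma~\ref{separate} and Proposition~\ref{events} applied to the fibres of $f$ and $g$. For $B=\Omega$, apply this case to $\pi_nf$ and $\pi_ng$ and use (K). Any other nonempty $B$ is a retract of $\Omega$. If $B$ is empty, then $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Let $F$ agree with $J$ on objects, and put $F(k)=\sem f$, where $f$ represents $k$. This is well defined by randomization and Corollary~\ref{welldefined}. A Borel map $h$ is represented by $(a,t)\mapsto h(a)$, so $F$ restricts to $J$.

Write $\sigma(t)=(t',t'')$. For $f$ and $g$ of suitable types, the equation $\sigma u=u\otimes u$ gives
\begin{align*}
\sem g\,\sem f&=\sem{(a,t)\mapsto g(f(a,t'),t'')},\\
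\sem f\otimes\sem g&=\sem{(a,b,t)\mapsto(f(a,t'),g(b,t''))}.
\end{align*}
These identities hold both in $\cC$ and in $\BorelStoch$. Suppose $f$ and $g$ represent $k$ and $l$. Read in $\BorelStoch$, the identities say that the maps on the right represent $lk$ and $k\otimes l$. Read in $\cC$, they then say that $F(l)F(k)=F(lk)$ and $F(k)\otimes F(l)=F(k\otimes l)$. The remaining axioms of a Markov functor involve only Borel maps, so they are inherited from $J$.

Let $G$ be any Markov functor restricting to $J$. It sends the fair coin to $c$ by Lemma~\ref{midpoint}. Hence it sends the fair product measure on $\Omega$ to $w$ by (K), and $\lambda$ to $u$. It therefore sends $f(\id\otimes\lambda)$ to $\sem f$, so $G=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cC$ be a Markov category as in the statement. Then $\Cdet$ has countable products. It also has equalizers, since these are pullbacks along diagonals, which are monic. So Theorem~\ref{chen} applies to $\Cdet$.

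In both $\BorelStoch$ and $\cC$, the coproducts, Kolmogorov products and pullbacks in the statement are the coproducts, products and pullbacks of the deterministic subcategory (see Remark~\ref{pullbacks} for pullbacks of arbitrary kernels). Also, a deterministic comparison map is invertible in $\cC$ exactly when it is invertible in $\Cdet$. So a Markov functor $\BorelStoch\to\cC$ preserves these three constructions if and only if its restriction $\Borel\to\Cdet$ preserves countable limits and countable coproducts.

Chen's theorem provides such a functor $J:\Borel\to\Cdet$, and $J$ is a Markov functor because it preserves finite products. The category $\cC$ is distributive, and its midpoint operation gives a state $c=m(\delta_0,\delta_1)$ with $\neg c=m(\delta_1,\delta_0)=c$. Theorem~\ref{extension} now extends $J$ to a functor of the required kind.

Let $G$ and $G'$ be two such functors. Chen's theorem gives a natural isomorphism $\alpha$ between their restrictions, which is monoidal because $\Borel$ and $\Cdet$ are Cartesian. Conjugating $G'$ by $\alpha$ produces a Markov functor with the same restriction as $G$, and by Theorem~\ref{extension} it equals $G$. Hence $\alpha$ is a monoidal natural isomorphism $G\to G'$. There is no other natural transformation $G\to G'$. Its component at $I$ is forced by terminality, hence those at finite sets by coproducts, hence that at $\Omega$ by (K), and hence those at all retracts of $\Omega$.
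\end{proof}

This completes the proof of the main theorem. We close the section with three supplements.

\begin{remark}\label{pullbacks}
As in \cite[Proposition 6.1]{rischel}, we have taken the pullbacks in Theorem~\ref{main} to be pullbacks of deterministic maps. The theorem also holds if $F$ must preserve the pullback of an arbitrary kernel $k:A\to B$ along a Borel subset $V\subseteq B$. This pullback is $P=g^{-1}(0)$, where $g(a)=k(B\setminus V\mid a)$. The inclusions of $P$ and $V$ are monic in $\cC$, since their pullbacks along themselves are preserved. So it suffices to show that $p:X\to A$ factors through $P$ whenever $F(k)p$ factors through $V$.

Put $q=gp$ and $o=\delta_0\del_X$. By Proposition~\ref{events}, $\chi_L(q\otimes u)=\chi_{B\setminus V}F(k)p=o$, so by extensivity $q\otimes u$ factors through the complement of $L$. For $n\ge1$ let $D_n=(2^{-n},2^{1-n}]$. The rectangle $D_n\times[0,2^{-n})$ lies in $L$, so its indicator sends $q\otimes u$ to $o$. Since $t<2^{-n}$ means that the first $n$ digits of $t$ vanish, and $du=w$, this says
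\[
(\cdots(\chi_{D_n}q\oplus o)\oplus\cdots)\oplus o=o,
\]
with $n$ copies of $o$ on the left. Cancellation gives $\chi_{D_n}q=o$. Let $\ell:[0,1]\to\N$ be $n$ on $D_n$ and $0$ at $0$. Lemma~\ref{separate} gives $\ell gp=\delta_0\del_X$, so by extensivity $p$ factors through $(\ell g)^{-1}(0)=P$.
\end{remark}

The next statement is \cite[Corollary 6.7]{rischel} without its pullback and iterability hypotheses.

\begin{corollary}
Let $T$ be a commutative affine monad on $\Borel$. Suppose that $T\neg$ has a fixed point in $T2$, and that $T$ preserves the limits $\Omega\times Y=\lim_n(2^n\times Y)$. Then there is exactly one morphism of monoidal monads from the Giry monad to $T$.
\end{corollary}

\begin{proof}
Such morphisms correspond to Markov functors $\BorelStoch\to\Borel_T$ extending the canonical functor $J$ from $\Borel$ to the Kleisli category $\Borel_T$. As a left adjoint, $J$ preserves coproducts, so $\Borel_T$ is distributive. Theorem~\ref{extension} applies.
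\end{proof}

A midpoint algebra is \emph{iterable} if for every sequence $(a_n)_{n\geq0}$ there is exactly one sequence $(b_n)_{n\ge0}$ with $b_n=m(a_n,b_{n+1})$. The notion is due to Escard\'o and Simpson \cite{es}. Whether the hypotheses of Theorem~\ref{main} imply it was left open in \cite[Section 6]{rischel}.

\begin{corollary}
In a Markov category as in Theorem~\ref{main}, every homset $\cC(X,Y)$ is iterable.
\end{corollary}

\begin{proof}
The morphism $e=m(\delta_0\otimes\id_X,\delta_1\otimes\id_X)$ is fixed by $\neg\otimes\id_X$. It is therefore fixed by $(\id_2\oplus\neg)\otimes\id_X=c\,\del\otimes\id_X$, so $e=c\otimes\id_X$. Composing with copairings shows that $m=\oplus$.

Let $\ell:\Omega\to\N$ count leading ones, with $\ell(\mathbf1)=0$, and put $\gamma=\ell w$. We have $\ell(1.y)=\ell(y)+1$ on the image of $d$. So \eqref{streams} and $w=du$ give $\gamma=\delta_0\oplus\mathrm{succ}\,\gamma$. For a sequence $a$ in $\cC(X,Y)$, define $M(a)=[a_0,a_1,\dots](\gamma\otimes\id_X)$, and let $Sa=(a_1,a_2,\dots)$. Then $M$ preserves termwise midpoints, and $M(a)=a_0\oplus M(Sa)$. Thus $b_n=M(S^na)$ is a solution. Any solution satisfies $b=a\oplus Sb$, and so
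\[
b_0\oplus M(Sb)=M(b)=M(a)\oplus M(Sb).
\]
Lemma~\ref{cancel} gives $b_0=M(a)$, and shifting gives $b_n=M(S^na)$.
\end{proof}

\section{Further work}

Rischel conjectures an analogous extension property for Baire measurable spaces \cite[Conjecture 7.1]{rischel}. Our three main lemmas use only standard Borel spaces, so they remain available there. A kernel into an uncountable product cannot in general be represented using one uniform seed, however, so the construction of $F$ would have to change.

One may also ask for a version over a category of continuous maps. Here the obstacle appears earlier. Lemma~\ref{uniform} uses the discontinuous map $d$, and Lemma~\ref{cancel} uses the indicator of a point of $\Omega$. It would be useful to know which hypotheses can replace these two maps.

\end{document}
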